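\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\FPM}{\mathrm{FPM}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\symmdiff}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\title{Inapproximability of Shortest Paths on Matching Polytopes\\ of Narrow and Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether shortest paths on matching and flow polytopes become easy to approximate when the underlying graph has a simple structure.
We prove that the distance between two vertices of the fractional perfect matching polytope is $\NP$-hard to approximate within $n^{1-\eps}$, even for $n$-vertex subcubic graphs of bounded bandwidth, and hence of bounded treewidth.
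The same holds for distances and for shortest monotone paths on the shortest path polyhedron of a digraph of bounded bandwidth.
The exponent is optimal.
We also show that the distance between two perfect matchings of a planar bipartite subcubic graph has no constant-factor approximation unless $\mathsf{P}=\NP$, and that with capacities the factor $n^{1-\eps}$ is already $\NP$-hard on outerplanar graphs.
\end{abstract}

\section{Introduction}

In \emph{combinatorial reconfiguration}, the solutions of a problem form the vertices of a graph whose edges are elementary changes.
One asks whether two solutions are joined by a path in this graph, and how short the path can be.
When the solutions are the vertices of a polyhedron, its edges are a canonical choice of elementary changes.
A path then always exists, and its minimum length is a lower bound on the number of steps that any simplex method needs to get from one vertex to the other.

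Ito, Kakimura, Kamiyama, Kobayashi and Okamoto~\cite{IKKKO} studied this distance for the perfect matching polytope, where a step exchanges the edges of one alternating cycle.
They gave a polynomial-time algorithm for outerplanar graphs, and proved $\NP$-hardness for planar graphs and for bipartite graphs.
They proposed two ways to go further.
One was to treat other graphs of small width, starting with $k$-outerplanar graphs.
The other was approximation, for which they expected a constant factor.

Approximation has since been ruled out on general bipartite graphs~\cite{CS,LM}.
Those proofs hide a long directed cycle in an instance of distance two.
They do not give planar graphs.
They also cannot give graphs of bounded treewidth, because there dynamic programming decides whether the distance is at most any fixed number.
This left room for good approximation algorithms on structured graphs.

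In this paper, we show that small width does not help for two of the most basic polyhedra in combinatorial optimization: the linear relaxation of the perfect matching problem, and the polyhedron of the shortest path problem.
We also prove lower bounds for planar and outerplanar graphs.

\subsection{Related Work}

\paragraph*{Distances on Matching Polytopes}
Two perfect matchings are adjacent on the perfect matching polytope exactly when their symmetric difference is one cycle~\cite{Chvatal}.
Aichholzer et al.~\cite{Aichholzer} proved, independently of~\cite{IKKKO}, that it is $\NP$-hard to recognize distance two, even in planar bipartite graphs.
Cardinal and Steiner~\cite{CS} excluded every constant approximation factor for bipartite subcubic graphs.
Livanos and Ma~\cite{LM} recently raised the factor to $n^{1-\eps}$ for the same class.
For planar graphs, the best lower bound we know of is the factor $3/2$ from~\cite{Aichholzer,IKKKO}.

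Sanit\`a~\cite{Sanita} proved that the diameter of the fractional matching polytope is strongly $\NP$-hard to compute.
The diameter of the bipartite perfect matching polytope is treated in~\cite{LM,NS,Wulf}.

\paragraph*{Relation to Linear Optimization}
A path on a polyhedron is \emph{monotone} if each step strictly improves a given linear objective.
De Loera, Kafer and Sanit\`a~\cite{DKS} showed that shortest monotone paths to an optimum are $\NP$-hard to find.
Black and Steiner~\cite{BS} extended this to simple polytopes, by a reduction from \textsc{Partition} to knapsack polytopes.
These results, like ours, concern the difficulty of finding short paths.
Their existence is a separate question: according to~\cite{CW}, OpenAI has reported polytopes of superpolynomial diameter, whereas the polyhedra in our main theorem have linear diameter.

\paragraph*{Further Related Work}
Gopalan et al.~\cite{GKMP} studied the reconfiguration of satisfying assignments.
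Wrochna~\cite{Wrochna} showed that many reachability problems remain $\mathsf{PSPACE}$-complete at bounded bandwidth, by simulating symmetric rewriting systems.
Ito et al.~\cite{Rerouting} proved that it is $\mathsf{PSPACE}$-complete to transform one pair of disjoint paths of an undirected graph into another by replacing one path at a time.
Distances on independent set polytopes are studied in~\cite{CMSSTZ}.

\subsection{Our Contribution}

We prove three results. Here $\eps>0$ is an arbitrary constant.
\begin{enumerate}
\item On the fractional perfect matching polytope of a subcubic graph of bounded bandwidth, it is $\NP$-hard to distinguish distance at most $n^{\eps}$ from distance at least $n^{1-\eps}$.
The same holds on the shortest path polyhedron of a digraph of bounded bandwidth.
In both cases the short path can be required to be monotone (Theorem~\ref{thm:main}).
\item On the perfect matching polytope of a planar bipartite subcubic graph, it is $\NP$-hard to distinguish distance at most two from distance larger than any given constant.
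Unless $\NP$ has quasi-polynomial-time algorithms, the factor $(\log n)^{1-\eps}$ cannot be achieved either (Theorem~\ref{thm:planar}).
\item On the capacitated perfect $b$-matching polytope of a bipartite outerplanar graph with $m$ edges, it is $\NP$-hard to distinguish distance at most $m^{\eps}$ from distance at least $m^{1-\eps}$ (Theorem~\ref{thm:outer}).
\end{enumerate}

The first result is the main one.
We know of no earlier inapproximability result for distances on matching or flow polytopes of graphs of bounded treewidth.
The exponent cannot be improved, since these polyhedra have diameter $O(n)$.
For the half-integral polytope this follows from~\cite{KO}, and for paths one can lengthen the common prefix in every step.
In terms of the simplex method, the theorem says that the least number of nondegenerate pivots is hard to approximate within $n^{1-\eps}$.
This holds for a shortest path problem on a digraph of bounded bandwidth, with nonnegative and polynomially bounded arc lengths.

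The other two results have short proofs.
The second refutes the expectation of~\cite{IKKKO} for planar graphs.
The third shows that the outerplanar algorithm of~\cite{IKKKO} has no extension, even an approximate one, to capacities written in binary.

We do not settle approximability for the \emph{integral} perfect matching polytope at bounded treewidth.
The polytope in our main theorem is close to it: it is given by the linear description of a bipartite perfect matching polytope in which two right-hand sides are changed from $1$ to $1/2$.
Our proof needs this change.

\paragraph*{Technical Key Points}
The first point is the source of hardness.
At bounded width, a few steps cannot hide a hard problem, so we hide it in a long sequence of steps that simulates a Turing machine.
This makes a \emph{reachability} question hard.

The second point is that reachability on a polyhedron is trivial, so shortcuts must exist.
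We make them expensive.
We put many copies of the simulation in series, so that one step can advance all the copies at once but can break the rules in at most two of them.
Series constructions were used for amplification in~\cite{BHK,LM,NS,Wulf}.
In~\cite{LM}, a no-instance forbids every passage through an untouched copy.
Here passages are always possible, and we must control a copy through arbitrarily many of them.

\section{Problem Definition}

Graphs may have parallel edges but no loops, and $\delta(v)$ is the set of edges at a vertex $v$.
A graph is \emph{subcubic} if its maximum degree is at most three.
A graph or digraph has \emph{bandwidth} at most $w$ if its vertices can be ordered so that adjacent vertices are at most $w$ positions apart.
Its pathwidth and treewidth are then at most $w$.

For a graph $G=(V,E)$, let $\PM(G)$ be the convex hull of the incidence vectors of its perfect matchings.
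The \emph{fractional perfect matching polytope} and the \emph{capacitated perfect $b$-matching polytope} are
\begin{align*}
\FPM(G)&=\{x\in\R^E \mid x\ge 0,\ x(\delta(v))=1 \text{ for all } v\in V\},\\
\BM(G,b,u)&=\{x\in\R^E \mid 0\le x\le u,\ x(\delta(v))=b(v) \text{ for all } v\in V\}.
\end{align*}
If $G$ is bipartite, then $\FPM(G)=\PM(G)$.

Let $H$ be a digraph with arc set $A(H)$, a source $s$ without entering arcs, and a sink $t$ without leaving arcs.
The \emph{shortest path polyhedron} $\SP(H)$ is the set of nonnegative $s$--$t$ flows of value one.
Let $\SP_2(H)$ consist of those flows in $\SP(H)$ that have inflow at most two at every vertex.
Both polyhedra have integral vertices, by the integrality of network flows~\cite{Schrijver}.
We identify a path with its incidence vector.
Every directed $s$--$t$ path is a vertex of both polyhedra, since setting the other arcs to zero leaves a single point.

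For vertices $x,y$ of a polyhedron $P$, let $\dist_P(x,y)$ be the least number of edges of $P$ in a path from $x$ to $y$.
We study the following problem for the polyhedra above.
\begin{quote}
\textsc{Polyhedral Distance}\\
\textbf{Input:} A polyhedron $P$, specified by its graph or digraph, and two vertices $x,y$ of $P$.\\
\textbf{Find:} The value $\dist_P(x,y)$.
\end{quote}

Let $x,y$ be adjacent vertices of $P$, and let $z=(x+y)/2$.
We call a vector $g$ \emph{free} if $z+\eta g$ and $z-\eta g$ belong to $P$ for some $\eta>0$.

\begin{lemma}\label{lem:free}
Every free vector is a multiple of $y-x$.
\end{lemma}
\begin{proof}
The segment from $x$ to $y$ is a face that contains $z$. Hence it contains both $z+\eta g$ and $z-\eta g$.
\end{proof}

The next two lemmas are standard transformations.
To \emph{split} a vertex $v$, we replace it by a path $v'\,v^{\circ}\,v''$ and divide the edges of $\delta(v)$ between $v'$ and $v''$.

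\begin{lemma}\label{lem:split}
Splitting a vertex changes $\FPM(G)$ only by an affine isomorphism, which keeps the coordinates of the old edges.
\end{lemma}
\begin{proof}
Let $\delta'$ and $\delta''$ be the two parts of $\delta(v)$.
The three new equations are equivalent to $x(\delta')+x(\delta'')=1$, $x(v'v^\circ)=x(\delta'')$ and $x(v^\circ v'')=x(\delta')$.
\end{proof}

Repeated splitting makes a graph subcubic, and replaces a vertex of degree $d$ by $O(d)$ vertices.
It preserves bipartiteness.
It also preserves planarity if the two parts are chosen to be consecutive around $v$.

Given $H$, define a graph $G(H)$ as follows.
Its vertices are $s^+$, $t^-$, $r$, and two vertices $v^-,v^+$ for each $v\in V(H)\setminus\{s,t\}$.
Its edges are $rs^+$, $rt^-$, the edges $v^-v^+$, and an edge $u^+v^-$ for each arc $uv$.

\begin{lemma}\label{lem:flow}
The graph $G(H)-r$ is bipartite, and $f(uv)=2x(u^+v^-)$ defines an affine isomorphism from $\FPM(G(H))$ to $\SP_2(H)$.
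\end{lemma}
\begin{proof}
The signs divide $G(H)-r$ into two color classes of equal size.
Summing the degree equations over each class gives $x(rs^+)=x(rt^-)$, so both values are $1/2$.
The equations at $s^+$ and $t^-$ now say that one unit of $f$ leaves $s$ and one unit enters $t$.
The equations at $v^-$ and $v^+$ say that the inflow and the outflow of $v$ both equal $2-2x(v^-v^+)$.
Finally, $x(v^-v^+)\ge0$ says that this value is at most two.
\end{proof}

\section{Hardness for Graphs of Bounded Bandwidth}

This section proves the main theorem.

\begin{theorem}\label{thm:main}
There is a constant $w_0$ such that the following holds for every $\eps\in(0,1/2)$ and for each of these two classes of polyhedra $P$:
\begin{enumerate}
\item[\textup{(a)}] $P=\FPM(G)$, where $G$ is an $n$-vertex subcubic graph of bandwidth at most $w_0$ that becomes bipartite when one vertex is deleted;
\item[\textup{(b)}] $P=\SP(H)$, where $H$ is an $n$-vertex digraph of bandwidth at most $w_0$.
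\end{enumerate}
Suppose we are given $P$, vertices $x,y$ of $P$, and a nonnegative integral cost vector with entries in $O(n)$ whose unique minimizer over $P$ is $y$.
Then it is $\NP$-hard to distinguish between the following cases.
\begin{description}
\item[Yes:] There is a path from $x$ to $y$ of length at most $n^{\eps}$ along which the cost strictly decreases.
\item[No:] $\dist_P(x,y)\ge n^{1-\eps}$.
\end{description}
\end{theorem}

\subsection{Technical Highlight}

We first turn a \textsc{3-SAT} instance into a formula $\Phi$ in which each clause involves only nearby variables.
Two specified satisfying assignments of $\Phi$ are joined by polynomially many single flips in the yes case, and are not joined at all in the no case.

Next, we build a digraph, called a block, with two kinds of paths.
A path of one kind describes an assignment.
A path of the other kind selects a literal in each clause.
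The two are disjoint exactly when the selected literals are true.
Thus a sequence in which each path avoids its predecessor simulates a sequence of flips.
No path can cheat by using arcs meant for the other kind, because every such detour runs into its predecessor or into itself.

Finally, we join many blocks in series, with two arcs between consecutive blocks.
We show that an edge of the polyhedron that changes the flow on both sides of a block must replace the path in that block by a disjoint one.

\subsection{Preliminaries: Constructing a Narrow Formula}

A CNF formula on variables $z_1,\dots,z_p$ is \emph{$w$-narrow} if its clauses are distinct and nonempty, no clause contains a variable twice, every variable occurs, and the variables of each clause lie among $w$ consecutive variables.
A \emph{flip sequence} of length $T$ is a sequence $\sigma_0,\dots,\sigma_T$ of satisfying assignments in which consecutive terms differ in at most one variable.

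The next lemma is a polynomial-length version of known simulations of machines by symmetric local rules~\cite{GKMP,LP,Wrochna}.
We need the length bound, so we give a proof.

\begin{lemma}\label{lem:narrow}
There are a constant $w$ and a polynomial-time algorithm that maps a 3-CNF formula $\psi$ to a $w$-narrow formula $\Phi$, satisfying assignments $\alpha,\beta$ of $\Phi$, and a positive integer $T$ in unary, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] If $\psi$ is satisfiable, there is a flip sequence of length $T$ from $\alpha$ to $\beta$.
\item[\textup{(ii)}] If $\psi$ is unsatisfiable, there is no flip sequence from $\alpha$ to $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a deterministic one-tape Turing machine with the following behavior.
Its tape has $L$ cells, where $L$ is polynomial in the size of $\psi$, and two tracks.
A read-only track holds $\psi$, with padding and end markers.
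The other track is a work track.
When started in state $q_0$ on the first cell with an \emph{arbitrary} work track, the machine reads the beginning of that track as a truth assignment, taking every symbol other than $1$ as false.
It clears the rest of the track and evaluates $\psi$ in polynomial time.
If $\psi$ is satisfied, it clears the whole work track and halts on the first cell in state $q_{\rm acc}$.
Otherwise it halts in a different state.

Add a guessing state $q_{\rm g}$.
In this state the machine may write any work symbol, and may move in either direction within the tape.
On the first cell it may also change to $q_0$.
No other state leads to $q_{\rm g}$.
We consider only configurations with $\psi$ on the read-only track.
Let $C_\alpha$ and $C_\beta$ be the configurations with a blank work track, the head on the first cell, and the states $q_{\rm g}$ and $q_{\rm acc}$, respectively.
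If $\psi$ is satisfiable, then polynomially many steps lead from $C_\alpha$ to $C_\beta$.

\begin{claim}\label{clm:machine}
If $\psi$ is unsatisfiable, no sequence of forward and backward steps joins $C_\alpha$ to $C_\beta$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:machine}]
Let $\mathcal A$ be the set of configurations whose state is not $q_{\rm g}$ and whose deterministic run reaches $q_{\rm acc}$.
Consider a step from $C$ to $C'$.
If the state of $C$ is not $q_{\rm g}$, then $C'$ is its only successor, so both or neither belong to $\mathcal A$.
If the state of $C$ is $q_{\rm g}$, then $C'$ has state $q_{\rm g}$ or starts an evaluation of $\psi$, so neither belongs to $\mathcal A$.
The claim follows because $C_\beta\in\mathcal A$ and $C_\alpha\notin\mathcal A$.
\end{proof}

Write a configuration as a word of length $L$ over a fixed alphabet $\Sigma$, with the state attached to the scanned cell.
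The steps are the applications of a fixed finite set of rules $ab\to cd$ to two adjacent letters.
Each side of a rule contains exactly one state, and every rule preserves the read-only track.
Hence applying a rule backward to a configuration also gives a configuration.

For each cell $i$ and each $a\in\Sigma$, introduce a variable $u_{i,a}$, and put $S_i=\{a\mid u_{i,a}\text{ is true}\}$.
For each $i<L$ and each rule $\rho$, introduce a variable $k_{i,\rho}$.
When $k_{i,\rho}$ is true, we say that it \emph{covers} cells $i$ and $i+1$.
Impose the following constraints.
\begin{enumerate}
\item[(C1)] Each cell is covered by at most one variable.
\item[(C2)] If cell $i$ is not covered, then $|S_i|=1$.
\item[(C3)] If $k_{i,\rho}$ is true and $\rho$ is $ab\to cd$, then $(S_i,S_{i+1})$ is one of
\[
(\{a\},\{b\}),\quad(\{a,c\},\{b\}),\quad(\{a,c\},\{b,d\}),\quad(\{c\},\{b,d\}),\quad(\{c\},\{d\}).
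\]
\end{enumerate}
Order the variables by $i$.
Each constraint involves a bounded number of nearby variables.
Replace it by one clause for each assignment of these variables that violates it, and delete duplicate clauses.
This gives a $w$-narrow formula $\Phi$ for an absolute constant $w$.

A configuration corresponds to a satisfying assignment with no covered cell.
Let $\alpha$ and $\beta$ correspond to $C_\alpha$ and $C_\beta$.
One step of the machine is simulated by at most six flips: set $k_{i,\rho}$ to true, follow the list in (C3), and set it to false again.
Since terms of a flip sequence may be repeated, (i) holds for a suitable polynomial $T$.

For (ii), associate a word with every satisfying assignment.
An uncovered cell gives its unique letter.
Two cells covered by a variable for the rule $ab\to cd$ give $ab$.
By (C2), a variable $u_{i,a}$ can be flipped only while cell $i$ is covered, and this does not change the word.
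Suppose that $k_{i,\rho}$ is flipped.
By (C1), cells $i$ and $i+1$ are uncovered in the assignment where it is false, so $S_i$ and $S_{i+1}$ are singletons.
By (C3), they spell $ab$ or $cd$.
Thus the word is unchanged, or it changes by one forward or backward step.
Now (ii) follows from Claim~\ref{clm:machine}.
\end{proof}

\subsection{A Single Block}

Let $\Phi$ have variables $z_1,\dots,z_p$ and clauses $C_1,\dots,C_m$, with the clauses sorted by the smallest index of a variable they contain.
The \emph{block} $B$ is the following digraph.
\begin{itemize}
\item It has vertices $c_0,\dots,c_m$ and $d_0,\dots,d_p$.
For each literal $\ell$, it has a vertex $(0,\ell)$, and a vertex $(j,\ell)$ for every clause $C_j$ that contains $\ell$.
\item For each literal $\ell$ of $C_j$, it has the arcs $c_{j-1}\to(j,\ell)\to c_j$.
\item For each $\ell\in\{z_i,\neg z_i\}$, it has a directed path from $d_{i-1}$ to $d_i$ through all vertices $(j,\ell)$ in \emph{decreasing} order of $j$.
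We call this path the \emph{lane} of $\ell$.
\end{itemize}

For an assignment $\sigma$, let $Y(\sigma)$ be the $d_0$--$d_p$ path formed by the lanes of the literals that are \emph{false} under $\sigma$.
This path determines $\sigma$.
A \emph{selection} $\lambda$ chooses a literal $\lambda_j$ in each clause $C_j$.
Let $X(\lambda)$ be the path $c_0,(1,\lambda_1),c_1,\dots,(m,\lambda_m),c_m$.
We write $\sigma\models\lambda$ if every $\lambda_j$ is true under $\sigma$.
By construction, $X(\lambda)$ and $Y(\sigma)$ are vertex-disjoint if and only if $\sigma\models\lambda$.

\begin{lemma}\label{lem:block}
The following hold in $B$.
\begin{enumerate}
\item[\textup{(i)}] Every directed $c_0$--$c_m$ path that is vertex-disjoint from $Y(\sigma)$ equals $X(\lambda)$ for some $\lambda$ with $\sigma\models\lambda$.
\item[\textup{(ii)}] Every directed $d_0$--$d_p$ path that is vertex-disjoint from $X(\lambda)$ equals $Y(\sigma)$ for some $\sigma$ with $\sigma\models\lambda$.
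\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to show that the paths have the stated form.

For (i), suppose inductively that the path begins with $c_0,(1,\lambda_1),c_1,\dots,c_{j-1}$, where $j\le m$.
The next vertex is $(j,\ell)$ for a literal $\ell$ of $C_j$.
Suppose that the path does not continue to $c_j$.
Then it follows the lane of $\ell$ to vertices $(j',\ell)$ with $j'<j$.
Every arc leaving this set of vertices enters some $c_{j'}$ with $j'<j$, or some $d_i$.
The former has already been visited, and the latter lies on $Y(\sigma)$.
So the path cannot reach $c_m$, a contradiction.

For (ii), the path avoids every $c_j$.
It therefore uses only lane arcs, and it traverses one whole lane for each variable.
\end{proof}

\subsection{A Chain of Blocks}

Let $D$ be a positive integer, to be chosen later.
We construct a digraph $H$ from parts $B_0,\dots,B_{D+1}$.
The parts $B_1,\dots,B_D$ are copies of $B$, and $B_{D+1}$ is the single vertex $t$.

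The part $B_0$ serves only to make the short path monotone.
A \emph{diamond} consists of two internally disjoint directed paths of length two with the same ends.
One of its four arcs is \emph{marked}.
The part $B_0$ consists of an upper and a lower \emph{rail}.
Each rail is a series of $2T$ diamonds starting at $s$, and the rails share only $s$.

For $0\le i\le D$, we join $B_i$ to $B_{i+1}$ by a set $K_i$ of two arcs, which we call a \emph{cut}.
The upper arc goes from $c_m$ in $B_i$ to $c_0$ in $B_{i+1}$.
The lower arc goes from $d_p$ in $B_i$ to $d_0$ in $B_{i+1}$.
For $i=0$ the tails are the ends of the two rails, and for $i=D$ both heads are $t$.

For $0\le k\le 2T$, let $X^k(\lambda)$ be the $s$--$t$ path that follows the upper rail, uses marked arcs in exactly its first $k$ diamonds, and follows $X(\lambda)$ in every block.
Define $Y^k(\sigma)$ in the same way, using the lower rail and $Y(\sigma)$.
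Put
\[
x=Y^{2T}(\alpha),\qquad y=Y^0(\beta).
\]
Give cost $0$ to the arcs of $y$, cost $\Lambda=|A(H)|$ to the marked arcs, and cost $1$ to all other arcs.
A flow of cost zero is supported on $y$, so $y$ is the unique minimizer.

In the next two lemmas, $P$ is either $\SP(H)$ or $\SP_2(H)$.

\begin{lemma}\label{lem:yes}
If $\psi$ is satisfiable, then $P$ has a path of length $2T$ from $x$ to $y$ along which the cost strictly decreases.
\end{lemma}
\begin{proof}
Let $\sigma_0,\dots,\sigma_T$ be a flip sequence from $\alpha$ to $\beta$.
Every clause has a literal that is true under both $\sigma_{i-1}$ and $\sigma_i$, since otherwise it would contain both literals of the flipped variable.
Choose a selection $\lambda^i$ of such literals, and consider
\[
Y^{2T}(\sigma_0),\ X^{2T-1}(\lambda^1),\ Y^{2T-2}(\sigma_1),\ \dots,\ X^{1}(\lambda^T),\ Y^0(\sigma_T).
\]
Two consecutive paths are internally vertex-disjoint.
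Setting all other arcs to zero defines a face of $P$, and this face is the segment between the two paths.
Hence they are adjacent.
A path with $k$ marked arcs has cost at least $k\Lambda$ and less than $(k+1)\Lambda$, so the cost strictly decreases.
\end{proof}

\begin{lemma}\label{lem:no}
If $\psi$ is unsatisfiable, then $\dist_P(x,y)\ge D/2$.
\end{lemma}
\begin{proof}
Let $f,f'$ be adjacent vertices of $P$, and put $g=f'-f$ and $z=(f+f')/2$.
For $1\le i\le D$, put $A_i=K_{i-1}\cup A(B_i)\cup K_i$.
In the step from $f$ to $f'$, we call the block $B_i$
\begin{itemize}
\item \emph{idle} if $g$ vanishes on $A_i$;
\item \emph{crossed} if $g$ has a nonzero entry in $K_{i-1}$ and a nonzero entry in $K_i$;
\item \emph{disturbed} otherwise.
\end{itemize}

\begin{claim}\label{clm:two}
A step disturbs at most two blocks.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:two}]
Suppose that $g$ vanishes on a cut $K_i$.
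Let $g^-$ agree with $g$ on the arcs before $K_i$, and be zero elsewhere.
On the arcs incident with $B_0,\dots,B_i$, the vectors $z\pm g^-/2$ agree with $f'$ and $f$.
On the arcs incident with the other parts, they agree with $z$.
Every constraint of $P$ involves only arcs at one vertex, so $g^-$ is free.
By Lemma~\ref{lem:free}, $g^-=0$ or $g^-=g$.
Thus the support of $g$ lies on one side of $K_i$.

A disturbed block is not idle, and $g$ vanishes on one of its two cuts.
It is therefore the first or the last block that is not idle.
\end{proof}

Let $W$ be a path of the form $X(\lambda)$ or $Y(\sigma)$.
A flow \emph{shows} $W$ in $B_i$ if its restriction to $A_i$ is the incidence vector of $W$ together with the two cut arcs at the ends of $W$.

\begin{claim}\label{clm:cross}
Suppose that $B_i$ is crossed.
If $f$ shows $Y(\sigma)$ in $B_i$, then $f'$ shows some $X(\lambda)$ with $\sigma\models\lambda$.
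If $f$ shows $X(\lambda)$ in $B_i$, then $f'$ shows some $Y(\sigma)$ with $\sigma\models\lambda$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:cross}]
Let $W$ be the path shown by $f$.
Every flow in $P$ has total value one on each cut, and $f'$ is integral.
So in each of $K_{i-1}$ and $K_i$, the flow $f'$ uses exactly the arc that $f$ does not use.
By flow decomposition, the restriction of $f'$ to $B_i$ is $W'+h$.
Here $W'$ is a directed path joining these two arcs, and $h\ge0$ is a circulation in $B_i$.

The midpoint $z$ is positive on $W$, on $W'$, and on the support of $h$.
If $P=\SP_2(H)$, the inflow of $z$ at any vertex of $B_i$ is at most $(1+2)/2<2$.
Hence no inflow bound is tight in $B_i$.
It follows that $h$, extended by zero, is free.
It vanishes on $K_i$ while $g$ does not, so $h=0$ by Lemma~\ref{lem:free}.

Suppose that $W$ and $W'$ share a vertex $v$.
Let $W_v$ and $W'_v$ be their initial segments up to $v$.
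Define $g^\ast$ to equal $g$ on all arcs up to and including $K_{i-1}$, to equal $W'_v-W_v$ on $B_i$, and to be zero on the remaining arcs.
Then $g^\ast$ satisfies flow conservation at every vertex.
We check that $z\pm\eta g^\ast\in P$ for small $\eta>0$.
The constraints at vertices before $B_i$ involve only arcs on which $g^\ast=g$.
In $B_i$, only arcs with positive $z$ change, and no inflow bound is tight.
Nothing changes after $B_i$.
Thus $g^\ast$ is free.
But $g^\ast$ is nonzero on $K_{i-1}$ and zero on $K_i$, so it is not a multiple of $g$.
This contradicts Lemma~\ref{lem:free}.

Hence $W$ and $W'$ are vertex-disjoint, and Lemma~\ref{lem:block} gives the claim.
\end{proof}

Suppose that $P$ has a path from $x$ to $y$ of length less than $D/2$.
By Claim~\ref{clm:two}, some block $B_i$ is idle or crossed in every step.
Initially it shows $Y(\alpha)$.
By Claim~\ref{clm:cross} and induction, the paths that it shows, with the idle steps omitted, form a sequence
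\[
Y(\sigma_0),\ X(\lambda^1),\ Y(\sigma_1),\ \dots,\ X(\lambda^q),\ Y(\sigma_q).
\]
Here $\sigma_0=\alpha$ and $\sigma_q=\beta$, and we have $\sigma_{j-1}\models\lambda^j$ and $\sigma_j\models\lambda^j$ for every $j$.
Flip the variables on which $\sigma_{j-1}$ and $\sigma_j$ differ, one at a time.
All literals of $\lambda^j$ stay true, so $\Phi$ stays satisfied.
We obtain a flip sequence from $\alpha$ to $\beta$, contrary to Lemma~\ref{lem:narrow}(ii).
\end{proof}

\subsection{Bandwidth and Size}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the bandwidth.
In a block, give level $i$ to $d_i$ and to all vertices $(j,\ell)$ with $\ell\in\{z_i,\neg z_i\}$.
Give level $0$ to $c_0$.
For $j\ge1$, let the level of $c_j$ be the smallest index of a variable in $C_j$.
The clauses are sorted and every variable occurs.
Hence the levels of $c_{j-1}$ and $c_j$ differ by at most $w$, and the level of $c_m$ is greater than $p-w$.
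So every arc of the block joins levels that differ by at most $2w$.
A variable occurs in at most $w3^w$ clauses, so each level contains a bounded number of vertices.

List $B_0$ by distance from $s$, then the blocks in turn, each by level, and finally $t$.
This ordering of $H$ has bounded bandwidth, starts with $s$, and ends with $t$.
In particular, $H$ has bounded degree and $\Lambda=O(|V(H)|)$.
For case (b), we take $P=\SP(H)$.

For case (a), start with $G(H)$.
Replace each vertex in the ordering by its signed copies, and append $r$.
The only long edge is $rs^+$, which joins the first and the last vertex.
Fold the ordering by taking vertices alternately from its two ends.
All edges are now of bounded length.
Finally, split vertices until the graph is subcubic, and keep the bounded number of pieces of each vertex together in the ordering.
The resulting graph $G$ has bounded bandwidth, and $G-r$ is bipartite.
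By Lemmas~\ref{lem:split} and~\ref{lem:flow}, $\FPM(G)$ is affinely isomorphic to $\SP_2(H)$.
Give each edge that represents an arc the cost of that arc, and give the other edges cost zero.
The isomorphism preserves costs up to the factor two.
Thus Lemmas~\ref{lem:yes} and~\ref{lem:no} apply in both cases.

It remains to choose $D$.
Put $N=|V(B)|+T$.
In both cases $D\le n\le\kappa ND$ for an absolute constant $\kappa\ge1$.
By increasing $T$, we may assume that $N\ge2\kappa$.
Let $a=\lceil2/\eps\rceil$ and $D=N^a$.
Then $(a+1)(1-\eps)\le a-1$, and therefore
\[
2T\le N^2\le n^{\eps}
\qquad\text{and}\qquad
n^{1-\eps}\le\kappa N^{a-1}\le D/2.
\]
For fixed $\eps$ the construction takes polynomial time.
It gives the yes case if $\psi$ is satisfiable, and the no case otherwise.
\end{proof}

\section{Hardness for Planar Graphs and Outerplanar Graphs}

We now return to the integral perfect matching polytope.

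\begin{theorem}\label{thm:planar}
Let $M,N$ be perfect matchings of an $n$-vertex planar bipartite subcubic graph $G$.
For every fixed $k\ge2$, it is $\NP$-hard to distinguish $\dist_{\PM(G)}(M,N)\le2$ from $\dist_{\PM(G)}(M,N)>k$.
Moreover, for every $\eps\in(0,1)$, the distance has no polynomial-time $(\log n)^{1-\eps}$-approximation unless every problem in $\NP$ can be solved in quasi-polynomial time.
\end{theorem}

We substitute a variant of the Hamiltonian cycle reductions of~\cite{Aichholzer,IKKKO} into itself.
Amplification by substitution appears in~\cite{KMR,LM}, and the idea of examining the first visit to a gadget is taken from~\cite{LM}.
The following problem is $\NP$-complete~\cite{Plesnik}.
\begin{quote}
\textsc{Planar Directed Hamiltonian Cycle}\\
\textbf{Input:} A planar digraph $F$ in which every vertex is incident with at most three arcs.\\
\textbf{Question:} Does $F$ have a directed cycle through all its vertices?
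\end{quote}

\begin{proof}
We may assume that $F$ has $h\ge2$ vertices, each with positive indegree and outdegree.
Some vertex has indegree one or outdegree one.
So we can find an arc $e$ that belongs to every Hamiltonian cycle.
Let $e$ go from $t$ to $s$.

We define bipartite graphs $G_i$ with color classes $-$ and $+$.
Each has an \emph{entrance} in class $-$, an \emph{exit} in class $+$, and perfect matchings $M_i,N_i$.
The graph $G_0$ is a $4$-cycle $a_1a_2a_3a_4$ with entrance $a_1$ and exit $a_4$, and
\[
M_0=\{a_1a_2,a_3a_4\},\qquad N_0=\{a_2a_3,a_1a_4\}.
\]
To form $G_{i+1}$, take a copy of $G_i$ for every vertex $v$ of $F$, with entrance $v^-$ and exit $v^+$.
These copies are the \emph{children} of $G_{i+1}$.
Add an edge $u^+v^-$ for each arc $uv\ne e$.
The entrance is $s^-$ and the exit is $t^+$.
The matchings $M_{i+1}$ and $N_{i+1}$ are the unions of the copies of $M_i$ and $N_i$, respectively.

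Let $G_i'$ be $G_i$ with one more edge, joining its exit to its entrance.
This graph is bipartite, and we show by induction that it is planar.
Since the degrees in $F$ are at most three, the entering arcs are consecutive around each vertex.
We can therefore expand each vertex $v$ into an edge $v^-v^+$ in the plane.
The terminals of $G_i$ lie on a common face by induction, so we can replace each such edge by $G_i$.
The result is $G'_{i+1}$.

Our instance is $(G'_k,M_k,N_k)$, made subcubic by Lemma~\ref{lem:split}.
It has $O(h^k)$ vertices.
Splitting preserves distances, so we argue in $G'_k$.

\begin{claim}\label{clm:planaryes}
If $F$ is Hamiltonian, the distance is at most two.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:planaryes}]
We find a matching $R_i$ of $G_i$ that covers all vertices except the two terminals, such that $M_i\symmdiff R_i$ and $N_i\symmdiff R_i$ are each a single path between the terminals.
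Take $R_0=\{a_2a_3\}$.
For $R_{i+1}$, take the copies of $R_i$ and the edges that represent a Hamiltonian $s$--$t$ path of $F-e$.
The paths in the children then concatenate as required.
Adding the extra edge of $G'_k$ to $R_k$ gives a perfect matching adjacent to both $M_k$ and $N_k$.
\end{proof}

\begin{claim}\label{clm:planarno}
If $F$ is not Hamiltonian, the distance is greater than $k$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:planarno}]
Fix a sequence of cycle exchanges from $M_k$ to $N_k$.
For a copy $J$ of some $G_i$ in the construction, let $\tau(J)\ge1$ be the first step whose cycle contains an edge of $J$.
Such a step exists because $M_k$ and $N_k$ differ on $J$.
It suffices to show that, for $i\ge1$, some child $J'$ of $J$ has $\tau(J')>\tau(J)$.
Descending $k$ times from $G_k$ then proves the claim.

Just before step $\tau(J)$, orient the matching edges from class $-$ to class $+$, and all other edges the opposite way.
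The cycle $C$ of this step becomes a directed cycle.
The matching still agrees with $M_k$ on $J$, so each child is perfectly matched within itself.
Hence $C$ can enter $J$, or a child of $J$, only at its entrance, and can leave it only at its exit.

If $C$ lies in one child, it misses the others.
Otherwise it passes through each child at most once, and it leaves $J$ at most once.
Contract the children, and replace the part of $C$ outside $J$, if any, by the arc $e$.
This gives a directed cycle of $F$, which must miss a vertex.
In both cases $C$ misses a child $J'$, and so $\tau(J')>\tau(J)$.
\end{proof}

For fixed $k$ the reduction takes polynomial time, which proves the first statement.
For the second, choose a constant $a$ with $a>(a+1)(1-\eps)$, and let $k=\lceil(\log h)^a\rceil$.
Then $\log n=O((\log h)^{a+1})$.
So the reduction takes quasi-polynomial time, and $k/2>(\log n)^{1-\eps}$ for large $h$.
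\end{proof}

With capacities, an almost linear gap appears on a cycle with parallel edges.

\begin{theorem}\label{thm:outer}
Let $G$ be a bipartite outerplanar graph with $m$ edges, parallel edges allowed, and let $b,u$ be integral vectors written in binary.
For every $\eps\in(0,1/2)$, it is $\NP$-hard to distinguish whether two given vertices of $\BM(G,b,u)$ are at distance at most $m^\eps$ or at least $m^{1-\eps}$.
\end{theorem}

We reduce from \textsc{Partition}~\cite{Karp}.
Keeping a subset sum inside a window that a large item must cross exactly is an idea from subset sum reconfiguration~\cite{ID}.
We combine it with a series construction as in the previous section.
\begin{quote}
\textsc{Partition}\\
\textbf{Input:} Positive integers $a_1,\dots,a_p$ with even sum $2S$.\\
\textbf{Question:} Does some subset have sum $S$?
\end{quote}

\begin{proof}
Let $G$ have vertices $v_1,w_1,\dots,v_D,w_D$, where $D\ge2$ and indices are taken modulo $D$.
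Join $w_j$ to $v_{j+1}$ by a \emph{link} of capacity $S$.
Join $v_j$ to $w_j$ by a \emph{bundle} of $p+2$ parallel edges.
It has $p$ \emph{item edges} of capacities $a_1,\dots,a_p$, and two \emph{heavy edges} of capacity $S$.
Put $b(v)=2S$ for every vertex.
The graph is bipartite and outerplanar, and $m=D(p+3)$.

The degree equations say that all links have a common value $\varphi\in[0,S]$, and that every bundle has total value $2S-\varphi\in[S,2S]$.
Let $x$ saturate the heavy edges, and let $y$ saturate the item edges, with all other entries zero in both cases.
Both are vertices, since every coordinate is at a bound.

Suppose that a set $I$ of items has sum $S$.
In all bundles at once, empty one heavy edge, fill the items of $I$ one at a time, empty the other heavy edge, and fill the remaining items one at a time.
The bundle total stays in $[S,2S]$.
In each move, fixing the other bundle edges at their bounds defines a face, and this face is the segment traversed.
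So the distance is at most $p+2$.

Conversely, suppose that there is a path from $x$ to $y$ of length less than $D$.
If a step keeps $\varphi$ fixed, then the restriction of its difference vector to any one bundle is free.
By Lemma~\ref{lem:free}, such a step changes only one bundle.
Hence there is a bundle that changes only in steps that change $\varphi$.
Fix such a bundle.

At the midpoint of a step that changes $\varphi$, at most one edge of this bundle is strictly between its bounds.
Otherwise, shifting value between two such edges would give a nonzero free vector that keeps $\varphi$ fixed, contrary to Lemma~\ref{lem:free}.
So each step changes at most one edge of the bundle.
Moreover, while one edge is strictly between its bounds, no other edge of the bundle can change.

Consider the moments at which every edge of the bundle is empty or full.
Two consecutive such states differ in at most one edge.
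The number of full heavy edges starts at two and ends at zero, so at some point it drops from one to zero.
Let $A$ be the total value of the item edges at that point.
The state before gives $A+S\le2S$, and the state after gives $A\ge S$.
Hence the full items have sum $S$.

Thus the distance is at least $D$ for a no-instance.
Take $D=(p+3)^{\lceil1/\eps\rceil}$.
Then $p+3\le m^\eps$, and so $D=m/(p+3)\ge m^{1-\eps}$.
\end{proof}

\section{Conclusion}

We showed that bounded bandwidth gives no polynomial improvement over the trivial approximation of distances on fractional perfect matching polytopes and shortest path polyhedra, unless $\mathsf P=\NP$.
We also ruled out a constant factor for perfect matchings of planar graphs, and an almost linear factor for capacitated $b$-matchings of outerplanar graphs.

The main open case is the integral perfect matching polytope at bounded treewidth.
Our proof uses the slack in the inflow bounds in Claim~\ref{clm:cross}.
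With inflow bound one, a common vertex of the two paths is saturated, and the vector $g^\ast$ need not be free.

Our constant $w_0$ comes from a Turing machine and is large.
It would be interesting to know the smallest treewidth for which Theorem~\ref{thm:main} holds, and whether it holds for $k$-outerplanar graphs.

For planar perfect matchings, a wide gap remains between $(\log n)^{1-\eps}$ and the trivial factor $O(n)$.
We do not know whether a polylogarithmic factor can be achieved.

\end{document}
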